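\documentclass[runningheads]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Wire Cutting for QAOA Without Exponential Overhead in the Total Number of Cuts: Tight Shot Bounds for Ideal and Noisy Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Shot Bounds for Wire Cutting in QAOA}
\institute{}

\maketitle

\begin{abstract}
Wire cutting lets a small quantum device run a large circuit in fragments.
For QAOA, the known guarantees for finding a good bitstring lose a constant factor with every cut, and recent noisy simulations with a fixed shot budget failed at three cuts.
We show that this exponential loss can be avoided.
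We run each fragment on random inputs and return the best combination of the observed outputs.
Suppose that the ideal uncut circuit yields a good solution with probability $P$, and that there are $K$ fragments, each with at most $k$ incoming cut wires.
First, we prove that $O(2^k(1/P+\log K))$ shots per fragment find a good solution if the fragments can be run one after another, and that $O(4^k(1/P+\log K))$ shots always do.
Both bounds are independent of the width of the fragments and are optimal for black-box protocols with many fragments.
In the first case, the overhead even tends to one if the average input state of each fragment is known, as it is for QAOA of depth one.
Second, we prove that stochastic noise costs only the inverse fault-free probability of one fragment, instead of that of the whole circuit.
For MaxCut on layered graphs, dynamic programming finds the best combination efficiently.
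\keywords{Quantum Computing \and Wire Cutting \and Sampling Overhead \and QAOA \and MaxCut.}
\end{abstract}

\section{Introduction}\label{sec:introduction}
Many interesting quantum circuits are too wide for today's hardware, and those that fit are degraded by noise~\cite{Preskill}.
Wire cutting, due to Peng et al.~\cite{Peng}, splits a circuit into fragments that run on smaller devices.
The price is a larger number of shots, and in the usual methods this price is multiplied by a constant for every wire that is cut.

In 2026, Meulen, Neumann and Verbree examined what this means for the quantum approximate optimization algorithm (QAOA)~\cite{Farhi} on MaxCut~\cite{Meulen}.
Randomized Clifford measurements were the best of the three methods they simulated.
Even with that method, their noisy runs with three cuts never returned the optimum, which they attribute in part to the exponential number of shots required.
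The best guarantees we know for finding a good bitstring with a cut circuit are indeed exponential in the total number of cuts~\cite{Herzog,Lowe}.
Wagner et al. therefore ask for cutting techniques that are designed for optimization and have a low overhead~\cite{Wagner}.

This work gives such a technique.
It rests on the fact that optimization needs neither the output distribution nor a sample from it.
It is enough to have a set of candidates that contains a good string and is easy to search.
With $N$ shots of each of $K$ fragments, one obtains up to $N^K$ candidates.

First, we determine how large $N$ must be for these candidates to be as good as the output of the uncut circuit.
The answer is exponential only in the number of wires entering a \emph{single} fragment, and the number of fragments enters through an additive logarithm.
We prove matching lower bounds for black-box protocols.
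Second, we apply the method to QAOA on layered graphs, on both ideal and noisy devices.
For example, for a chain with one hundred single-wire cuts, $1000$ ideal shots per fragment are at least as good as $373$ shots of the uncut circuit, up to a failure probability of $1\%$.
The earlier guarantee is $1000/3^{100}$ shots.
All results are proved analytically, and we report no simulations.

Section~\ref{sec:background} reviews earlier methods and introduces ours.
Section~\ref{sec:setup} fixes the model, Section~\ref{sec:results} states and proves the results, and Section~\ref{sec:conclusion} discusses their limits.

\section{Wire cutting}\label{sec:background}
Peng et al.~\cite{Peng} and Tang et al.~\cite{Tang} replace a wire by Pauli measurements and state preparations.
Lowe et al. use a random Clifford measurement and a depolarizing channel instead~\cite{Lowe}.
Each of these methods writes the identity channel as a signed combination of measure-and-prepare operations.
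Let $\gamma$ be the sum of the absolute values of the coefficients.
For one wire, the Clifford method has $\gamma=5$ and the Pauli method of Peng et al. has $\gamma=4$.
The optimum is $\gamma=3$ for one wire, and $\gamma=2^{s+1}-1$ for $s$ parallel wires cut together~\cite{Brenner,HaradaOptimal}.

Lowe et al. also considered the task of finding good bitstrings.
Suppose that $c$ wires are cut individually and the signs are ignored.
The resulting distribution $\tilde p$ and the uncut distribution $p$ then satisfy
\begin{equation}\label{eq:old}
    \tilde p(x)\ \ge\ \gamma^{-c}\,p(x).
\end{equation}
They obtained this for $\gamma=5$ and $\gamma=4$, and Herzog et al. gave the general form~\cite{Herzog}.
A solution of probability $P$ is thus found within about $\gamma^c/P$ runs.

More is known for expectation values.
Harrow and Lowe found the optimal overhead for estimating one output probability across one group of cut wires~\cite{HarrowLowe}.
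Harada et al., extending results of~\cite{Peng}, estimate product observables on tree-shaped circuits with a number of shots polynomial in the number of cuts~\cite{HaradaTree}.
These methods estimate a prescribed number to additive error and do not output a bitstring.

We consider the following variant, which we call \emph{recombination}.
\begin{enumerate}
    \item Run fragment $j$ on its own $N_j$ times. In every shot, start each incoming cut wire in $\ket0$ or $\ket1$, independently and uniformly at random, and ignore the outgoing cut wires.
    \item Let $L_j$ be the list of outputs observed for fragment $j$.
    \item Return the string in $L=L_1\times\dots\times L_K$ with the best objective value.
\end{enumerate}
No mid-circuit measurements or communication between fragments are needed.

The ingredients of this procedure have appeared before.
Step~1 applies the depolarizing channel of Lowe et al.
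Divide-and-conquer heuristics solve QAOA on subgraphs and merge compatible bitstrings~\cite{Li,Sang}.
Perlin et al. observed that sampling fragments can use a shot budget better than sampling the full circuit~\cite{Perlin}.
Our contribution is the proof that recombination matches the uncut circuit, with tight bounds on the number of shots.

\section{Setup}\label{sec:setup}
This section defines the circuits, the measure of performance and the noise model.

\subsection{Circuits and fragments}
A circuit prepares qubits, applies quantum channels to them, and finally measures or discards each qubit.
We partition its operations into $K$ fragments and cut every wire that joins two different fragments.
Fragment $j$ has $k_j$ incoming cut wires and $b_j$ cut wires in total, and we write $d_j=2^{k_j}$.
The \emph{layout} is the directed graph with the fragments as vertices and the cut wires as edges.
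It is \emph{acyclic} if it has no directed cycle.

The output of the circuit is $x=(x_1,\dots,x_K)$, where the block $x_j$ holds the bits measured in fragment $j$.
Its distribution for the ideal uncut circuit is $p$.
If fragment $j$ runs alone with a state $\sigma$ on its incoming wires, it outputs $y$ with probability $\tr(Q_{j,y}\sigma)$, for positive semidefinite operators $Q_{j,y}$ that sum to the identity $I$.
For the random inputs of step~1, this probability is
\[
    \mu_j(y)=\tr(Q_{j,y})/d_j .
\]

\subsection{Comparing circuit cutting methods}\label{sec:compare}
Let $G$ be a set of good strings, for instance all cuts above some value.
A method \emph{succeeds} if $L$ contains a string of $G$.
Success in this sense is necessary for the methods of~\cite{Lowe,Meulen,Tang}, as they give weight zero to every string with a block that was never observed.

We say that $L$ \emph{contains $S$ samples with error $\delta$} if $L$ can be coupled with independent samples $X^1,\dots,X^S$ of $p$ such that all of them lie in $L$ with probability at least $1-\delta$.
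In that case, every set $G$ satisfies
\begin{equation}\label{eq:hit}
    \Pr[L\cap G=\emptyset]\ \le\ (1-p(G))^S+\delta .
\end{equation}
Hence, for every objective function, recombination is at least as good as the best of $S$ uncut shots, up to a failure probability $\delta$.

Our lower bounds concern \emph{black-box protocols}.
Such a protocol knows the layout and $G$, but learns about the fragments only by running them, one fragment per shot.
During a shot it may apply arbitrary quantum operations to the cut wires of that fragment, using ancillas and measurements with finitely many outcomes.
Between shots it keeps only classical information, on which all later choices may depend.

\subsection{Noise model}\label{sec:noise}
Shots are independent.
We assume that the output distribution $\nu_j$ of the noisy fragment $j$ on the intended input $\sigma$ satisfies
\begin{equation}\label{eq:noise}
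    \nu_j(y)\ \ge\ f_j\tr(Q_{j,y}\sigma)\qquad\text{for all }y,
\end{equation}
for some $0<f_j\le1$.
Ideal devices have $f_j=1$.
For stochastic noise, such as Pauli errors and readout flips, we can take $f_j$ to be the probability that a shot of the fragment has no fault.
Nothing is assumed about faulty shots.

Other noise inside the fragments, such as coherent errors or amplitude damping, can be regarded as part of the circuit.
Our results then compare recombination with the uncut circuit that suffers from the same noise.

\subsection{QAOA on layered graphs}\label{sec:layered}
For a graph $(V,E)$ without isolated vertices, let $C(x)$ be the number of edges whose endpoints get different bits in $x$.
QAOA of depth $r$ starts with one qubit $\ket{+}$ per vertex and has $r$ rounds.
Each round applies a $ZZ$-rotation for every edge, followed by an $X$-rotation on every qubit.
We treat the angles as arbitrary but fixed.

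We call the graph \emph{$(K,s)$-layered} if its edges are partitioned into $E_1,\dots,E_K$ such that consecutive parts share at most $s$ vertices and other pairs of parts share none.
Fragment $j$ holds all $ZZ$-gates of $E_j$.
The $ZZ$-gates of a round commute, so we may apply the parts in the order $1,\dots,K$ in odd rounds and in the reverse order in even rounds.
A shared qubit then changes fragment once per round, which gives
\begin{equation}\label{eq:degrees}
    k_j\le rs,\qquad b_j\le 2rs .
\end{equation}
The total number of cuts can be as large as $(K-1)rs$.
The layout is acyclic for $r=1$, and in general has cycles for $r\ge2$.

\section{Results}\label{sec:results}
Section~\ref{sec:techniques} gives upper and lower bounds on the number of shots for general circuits.
Section~\ref{sec:qaoa} turns to MaxCut, first on ideal and then on noisy devices.
Throughout, $S$ is a positive integer and $0<\delta<1$.

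\subsection{Wire cutting by recombination}\label{sec:techniques}

\subsubsection{Acyclic layouts}
Number the fragments so that all cut wires point from lower to higher numbers.
Given the outputs $x_{<j}$ of the earlier fragments, the incoming wires of fragment $j$ in the uncut circuit are in some state $\rho_j(x_{<j})$.
Since every state is at most $I$,
\begin{equation}\label{eq:conditional}
    p(y\mid x_{<j})=\tr\big(Q_{j,y}\,\rho_j(x_{<j})\big)\ \le\ d_j\,\mu_j(y).
\end{equation}
Multiplying these inequalities gives Equation~\eqref{eq:old} with $\gamma=2$, which is still exponential.
With recombination, each fragment pays only its own factor.

\begin{theorem}\label{thm:acyclic}
Suppose that the layout is acyclic and that, for every $j$,
\[
    N_j\ \ge\ \frac{2^{k_j}}{f_j}\Big(\sqrt S+\sqrt{\ln(K/\delta)}\Big)^2 .
\]
Then $L$ contains $S$ samples with error $\delta$.
\end{theorem}

\begin{proof}
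We use rejection sampling, in the analysis only.
Extend the shots of each fragment to an infinite independent sequence.
Generate the blocks $X^1_1,\dots,X^1_K,X^2_1,\dots,X^S_K$ in this order.
To generate $X^t_j$, read unused shots of fragment $j$ until one is accepted, where a shot with output $y$ is accepted with probability
\[
    \frac{f_j\,p(y\mid X^t_{<j})}{d_j\,\nu_j(y)} .
\]
This is at most one by Equations~\eqref{eq:noise} and~\eqref{eq:conditional}.
Whatever happened before, the next shot is accepted with probability exactly $f_j/d_j$, and an accepted output has distribution $p(\cdot\mid X^t_{<j})$.
Hence $X^1,\dots,X^S$ are independent samples of $p$.

The probability that we read more than $N_j$ shots of fragment $j$ is $\Pr[B<S]$, where $B$ is binomial with $N_j$ trials and mean $a=N_jf_j/d_j>S$.
Put $u=\sqrt{a/S}$.
Markov's inequality and $\ln u\le u-1$ give
\[
    \Pr[B<S]\le u^S\,\Ex\,u^{-B}\le e^{S(u-1)+a(1/u-1)}=e^{-(\sqrt a-\sqrt S)^2}\le\delta/K .
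\]
A union bound over the fragments completes the proof.\qed
\end{proof}

\subsubsection{Informed inputs}
Let $\bar\rho_j=\Ex\,\rho_j(X_{<j})$ be the reduced state of the incoming wires of fragment $j$ in the uncut circuit.
If this state is known, even approximately, a better choice of inputs removes the factor $2^{k_j}$ from the leading term.

\begin{theorem}\label{thm:informed}
Suppose that the layout is acyclic and that matrices $\Gamma_j\succeq\bar\rho_j$ are given.
Put $g_j=\tr\Gamma_j$, $\ell_j=\ln(Kd_j/\delta)$, $\varepsilon_j=\sqrt{d_j\ell_j/(g_jS)}$ and
\[
    \Lambda_j=(1+\varepsilon_j)\,S\,\Gamma_j+(1+1/\varepsilon_j)\,\ell_j\,I .
\]
Run fragment $j$ on the input $\Lambda_j/\tr\Lambda_j$, with an independent Poisson number of shots of mean
\[
    \frac{\tr\Lambda_j}{f_j}=\frac1{f_j}\Big(\sqrt{g_jS}+\sqrt{d_j\ell_j}\Big)^2 .
\]
Then $L$ contains $S$ samples with error $\delta$.
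\end{theorem}

For $\Gamma_j=\bar\rho_j$ and $f_j=1$, the mean is $(1+o(1))S$ as $S$ grows, so cutting is asymptotically free.
The proof combines the soft local time coupling of Popov and Teixeira~\cite{PopovTeixeira} with the following consequence of Lieb's concavity theorem~\cite[Corollary~3.3]{Tropp}.
For a fixed Hermitian matrix $H$ and a random Hermitian matrix $Y$,
\begin{equation}\label{eq:lieb}
    \Ex\tr\exp(H+Y)\ \le\ \tr\exp\big(H+\ln\Ex\,e^Y\big).
\end{equation}

\begin{proof}
The numbers of times that fragment $j$ outputs $y$ are independent Poisson variables.
By Equation~\eqref{eq:noise}, their means satisfy $\lambda_{j,y}\ge\tr(Q_{j,y}\Lambda_j)$.
For every pair $(j,y)$, take an independent Poisson process of rate one on $(0,\infty)$, and realize the count as its number of points in $(0,\lambda_{j,y}]$.
Give every process a pointer, initially at $0$.

We generate the blocks in the same order as before.
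To generate $X^t_j$, move all pointers $(j,y)$ simultaneously, with speeds $p(y\mid X^t_{<j})$, until one of them reaches a new point.
Let $X^t_j$ be the label $y$ of that pointer, and let $\xi^t_j$ be the elapsed time.
This is a race of independent exponential clocks whose rates sum to one.
Given the past, $X^t_j$ therefore has distribution $p(\cdot\mid X^t_{<j})$, and $\xi^t_j$ is independent of it and exponential with mean one.
By memorylessness, the parts of the processes beyond the pointers are again independent Poisson processes, independent of the past.
Thus the $X^t$ are independent samples of $p$, and the $\xi_j^t$ are independent of each other and of these samples.

Fix $j$ and put $\rho^t=\rho_j(X^t_{<j})$ and $A=\sum_{t\le S}\xi^t_j\rho^t$.
By Equation~\eqref{eq:conditional}, pointer $(j,y)$ ends at $\tr(Q_{j,y}A)$.
If $A\preceq\Lambda_j$, no pointer passes $\lambda_{j,y}$, and all blocks $X^t_j$ lie in $L_j$.
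It remains to show that $A\preceq\Lambda_j$ fails with probability at most $\delta/K$.

Let $\theta=\varepsilon_j/(1+\varepsilon_j)$.
We have $(1-\theta u)^{-1}\le1+\varepsilon_ju$ for $0\le u\le1$, so
\[
    \Ex\exp(\theta\xi^t_j\rho^t)=\Ex\,(I-\theta\rho^t)^{-1}\preceq I+\varepsilon_j\bar\rho_j\preceq\exp(\varepsilon_j\bar\rho_j).
\]
The logarithm is operator monotone and $\tr\exp$ is monotone.
Applying Equation~\eqref{eq:lieb} once for each $t$ therefore gives $\Ex\tr\exp(\theta A-\varepsilon_jS\bar\rho_j)\le d_j$.
By Markov's inequality, $\theta A\preceq\varepsilon_jS\bar\rho_j+\ell_jI$ except with probability $d_je^{-\ell_j}=\delta/K$.
Dividing by $\theta$ and using $\bar\rho_j\preceq\Gamma_j$ gives $A\preceq\Lambda_j$.\qed
\end{proof}

\subsubsection{Arbitrary layouts}
If the layout has cycles, the fragments have no causal order and Equation~\eqref{eq:conditional} is not available.
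Recombination with uniformly random inputs still works.

\begin{theorem}\label{thm:general}
Consider any layout and any set $G$ with $p(G)\ge P>0$.
Suppose that, for every $j$,
\[
    N_j\ \ge\ 64\,\frac{4^{k_j}}{f_j}\left(\frac{\log_2(8/\delta)}{P}+\log_2K\right).
\]
Then $L$ contains a string of $G$ with probability at least $1-\delta$.
\end{theorem}

The proof has two steps.
The first shows that $p$ is a spread distribution, in a weighted version of the sense of Frankston et al.~\cite{FKNP}.

\begin{lemma}\label{lem:spread}
Let $X$ have distribution $p$.
For every set $J$ of fragments and all outputs $y_j$,
\[
    \Pr[X_j=y_j\text{ for all }j\in J]\ \le\ \prod_{j\in J}4^{k_j}\mu_j(y_j).
\]
\end{lemma}

\begin{proof}
Insert an independent, uniformly random Pauli gate on every cut wire that enters a fragment of $J$.
All inserted gates are the identity with probability $\prod_{j\in J}4^{-k_j}$.
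The probability of any event thus shrinks by at most this factor.
On the other hand, a random Pauli gate acts as the channel that discards a qubit and prepares a maximally mixed one.
In the modified circuit, the fragments of $J$ therefore receive independent maximally mixed inputs, and no other operation influences them.
The event then has probability $\prod_{j\in J}\mu_j(y_j)$.\qed
\end{proof}

The second step is a version of the Kahn--Kalai conjecture, proved by Park and Pham~\cite{ParkPham}.
We follow their counting argument, with non-uniform weights as in Park and Vondr\'ak~\cite{ParkVondrak} and repeated trials as in Bell~\cite{Bell}.
We give the details because we let the sampling rate vary between stages, so that $1/P$ and $\log K$ add instead of multiply.

Let $\Omega$ be a finite set with weights $w(v)>0$.
A subset $T$ has weight $w(T)=\prod_{v\in T}w(v)$, and the weight of a family of subsets is the sum of the weights of its members.
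A family $\mathcal U$ \emph{covers} a family $\mathcal H$ if every member of $\mathcal H$ contains a member of $\mathcal U$.
The random set $W_R$ contains each $v\in\Omega$ independently with probability $1-e^{-Rw(v)}$.
The union of independent copies of $W_R$ and $W_{R'}$ is distributed as $W_{R+R'}$.

\begin{lemma}\label{lem:cover}
Let $0<P\le1$ and $\lambda\ge0$.
Let $\mathcal H$ be a family of sets of size at most $K$ such that every cover of $\mathcal H$ has weight at least $P$.
If $R\ge32\big((\lambda+2)/P+\log_2K\big)$, then $W_R$ contains a member of $\mathcal H$ with probability at least $1-2^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a family of sets of size less than $2m$.
For $W\subseteq\Omega$, consider the inclusion-minimal members of $\{A\setminus W:A\in\mathcal F\}$.
Let $\mathcal F^+_W$ consist of those of size at least $m$, and $\mathcal F^-_W$ of the others.
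We claim that, for $R'\ge1$ and $W$ distributed as $W_{R'}$,
\begin{equation}\label{eq:step}
    \Ex\,w(\mathcal F^+_W)\ \le\ \tfrac14\,(4/R')^m .
\end{equation}
For every set $Z$ that contains a member of $\mathcal F$, fix one such member $A(Z)$.
Take a pair $(W,T)$ with $T\in\mathcal F^+_W$ and put $Z=W\cup T$.
As $T$ is disjoint from $W$,
\[
    \Pr[W_{R'}=Z]=\Pr[W_{R'}=W]\prod_{v\in T}\big(e^{R'w(v)}-1\big)\ \ge\ \Pr[W_{R'}=W]\,(R')^m\,w(T).
\]
The set $Z$ contains a member of $\mathcal F$, and $A(Z)\setminus W\subseteq T$.
Minimality of $T$ forces equality, so $T\subseteq A(Z)$.
A given $Z$ thus arises from at most $\sum_{t\ge m}\binom{2m-1}{t}=4^{m-1}$ pairs $(W,T)$.
Summing over $Z$ proves Equation~\eqref{eq:step}.

Now let $h=\lfloor\log_2K\rfloor$, start with $\mathcal F=\mathcal H$, and run stages $m=2^h,\dots,4,2,1$.
In stage $m$, draw $\lceil\lambda/m\rceil+1$ independent sets $W$ with rate $R_m=16P^{-1/m}$.
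Call a draw \emph{good} if $w(\mathcal F^+_W)\le P/(2m)$.
For the first good draw, set $\mathcal F^+_W$ aside and replace $\mathcal F$ by $\mathcal F^-_W$.
Its members have size less than $m$, as the next stage requires.

By Equation~\eqref{eq:step} and Markov's inequality, a draw fails to be good with probability at most $(m/2)4^{-m}\le2^{-m}$.
Stage $m$ thus has no good draw with probability at most $2^{-\lambda-m}$.
All stages are completed with probability at least $1-2^{-\lambda}$.

Two properties hold after every stage.
The family $\mathcal F$, together with the families set aside, covers $\mathcal H$.
Moreover, the union of any member of $\mathcal F$ with all sets drawn so far contains a member of $\mathcal H$.
The families set aside have total weight at most $\sum_mP/(2m)<P$, so they alone do not cover $\mathcal H$.
The final family $\mathcal F$ is therefore non-empty and equals $\{\emptyset\}$.
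Hence the union of the drawn sets contains a member of $\mathcal H$.

Finally, $P^{-1/m}\le1+(1/P-1)/m\le1/P$ and $\sum_m1/m\le2$.
The total rate of all draws is thus at most
\[
    16\sum_m\Big(\frac\lambda m+2\Big)P^{-1/m}\ \le\ \frac{32\lambda}{P}+32\Big(h+\frac2P\Big)\ \le\ R ,
\]
which completes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
Let $\Omega$ consist of the pairs $(j,y)$ with $\mu_j(y)>0$, with weights $w(j,y)=4^{k_j}\mu_j(y)$.
Identify a string $x$ with the set $\{(j,x_j):j\le K\}$, and let $\mathcal H$ consist of the strings $x\in G$ with $p(x)>0$.
By Lemma~\ref{lem:spread}, these are subsets of $\Omega$, and a sample of $p$ contains a given $T\subseteq\Omega$ with probability at most $w(T)$.
By the union bound, every cover of $\mathcal H$ has weight at least $p(G)\ge P$.

Take $\lambda=\log_2(2/\delta)$ and $R=32\big((\lambda+2)/P+\log_2K\big)$.
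Suppose first that fragment $j$ gets a Poisson number of shots with mean $a_j=4^{k_j}R/f_j$.
The pairs $(j,y)$ are then observed independently, with probabilities $1-e^{-a_j\nu_j(y)}\ge1-e^{-Rw(j,y)}$.
By Lemma~\ref{lem:cover}, we succeed with probability at least $1-\delta/2$.

The Poisson number exceeds $N_j\ge2a_j$ with probability at most $(e/4)^{a_j}$.
This is at most $\delta/(2K)$, because $a_j\ge32\log_2(8K/\delta)$.
Using $N_j$ shots instead therefore lowers the success probability by at most $\delta/2$.\qed
\end{proof}

\subsubsection{Lower bounds}
We now show that no choice of measurements and preparations at the cuts does better in the worst case, even if it is adaptive.

\begin{theorem}\label{thm:lower}
Let $k,N,M$ be positive integers, $d=2^k$, $\kappa\in\{d,d^2\}$, $0<P<1$ and $0<f,\eta\le1$.
Put $D=\lceil(Nd)^2\ln(8MNd/\eta)\rceil$.
There is a family of circuits with a common layout, and a set $G$ with $p(G)=P$ for every member, with the following properties.
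There are at most $M(2D+1)$ fragments, all with $k_j\le k$ and $f_j\ge f$, and the layout is acyclic if $\kappa=d$.
Every black-box protocol with at most $N$ shots per fragment succeeds, on some member, with probability at most
\[
    \min\Big\{1-(1-P)^{fN/\kappa},\ \big(1-e^{-6fN/\kappa}\big)^M\Big\}+\eta .
\]
\end{theorem}

\begin{proof}
\emph{Construction.}
Define
\[
    U_\theta=\sum_{a=0}^{d-1}e^{\ii a\theta}\ket a\bra a,\qquad
    \ket{\psi_\varphi}=\frac1{\sqrt\kappa}\sum_{a=0}^{\kappa-1}e^{\ii a\varphi}\ket a .
\]
A \emph{relay for $\varphi$} is a chain of $D$ fragments without output bits that apply $U_{\theta_1},\dots,U_{\theta_D}$ to a register of $k$ qubits.
The angles are uniformly random subject to $\sum_l\theta_l=\varphi \pmod{2\pi}$.
The circuit has $M$ independent components.
Each has a uniformly random angle $\varphi$ and a \emph{test} fragment, which obtains $\ket{\psi_\varphi}$ as follows.

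If $\kappa=d$, the first fragment of a relay for $\varphi$ prepares the uniform superposition, and the relay ends in the test.
If $\kappa=d^2$, the test prepares $d^{-1/2}\sum_b\ket b\ket b$.
It sends the first register through a relay for $d\varphi$, whose last fragment finishes with Hadamard gates on all $k$ qubits, and then through a relay for $\varphi$.
When the register returns, the state is
\[
    \frac1d\sum_{a,b}(-1)^{a\cdot b}e^{\ii(a+db)\varphi}\ket a\ket b ,
\]
where $a\cdot b$ is the bitwise inner product.
The test removes the signs with controlled-$Z$ gates, which leaves $\ket{\psi_\varphi}$ with index $a+db$.

Test $i$ performs a two-outcome measurement in which output $1$ has the operator $P_i\ket{\psi_\varphi}\bra{\psi_\varphi}$, and discards everything else.
Here $P_1=P$ and $P_i=1$ for $i>1$.
The noise replaces this output by $0$ with probability $1-f$.
The set $G$ consists of the all-ones string, so $p(G)=P$.
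We bound the success probability averaged over the angles, and may assume that the protocol is deterministic.

\emph{The relays reveal almost nothing.}
The probability of a complete transcript is a product with one factor per fragment.
For a relay fragment, this factor is a non-negative trigonometric polynomial $g(\theta)$ of degree at most $n=N(d-1)$.
Its Fourier coefficients satisfy the following bound, which goes back to Fej\'er and to Egerv\'ary and Sz\'asz~\cite{EgervarySzasz}:
\[
    |\hat g(m)|\le\hat g(0)\cos\frac{\pi}{n+2}\le\hat g(0)\,e^{-1/(Nd)^2}\qquad(m\ne0).
\]
Indeed, $g(\theta)=|\sum_{a=0}^nc_ae^{\ii a\theta}|^2$ by the Fej\'er--Riesz theorem, so $\hat g(0)=\sum_a|c_a|^2$ and $|\hat g(m)|\le\sum_a|c_a||c_{a+m}|$.
The last sum is half the adjacency quadratic form of a union of paths with at most $n+1$ vertices, whose eigenvalues are at most $2\cos(\pi/(n+2))$.
The second inequality uses $\cos u\le e^{-u^2/2}$ on $[0,\pi/2]$ and $n+2\le2Nd$.

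Averaging the factors $g_1,\dots,g_D$ of a relay for a fixed $\varphi$ gives their convolution,
\[
    \sum_{|m|\le n}e^{\ii m\varphi}\prod_l\hat g_l(m)\ \le\ \big(1+2ne^{-D/(Nd)^2}\big)\prod_l\hat g_l(0)\ \le\ \Big(1+\frac{\eta}{4M}\Big)\prod_l\hat g_l(0).
\]
The product $\prod_l\hat g_l(0)$ is the average over unconstrained uniform angles.
There are at most $2M$ relays, and $(1+\eta/(4M))^{2M}\le1+\eta$.
At an additive cost $\eta$, we may therefore assume that the relay angles are independent of the angles of the tests.
The protocol can then simulate the relays itself, so only the shots of the tests matter.

\emph{One test.}
Consider any strategy that runs test $i$ a total of $N$ times.
We bound the probability $\pi_i$ that it never sees a $1$.
The strategy may measure its ancillas after seeing the output, but only the measurement chosen for output $0$ affects $\pi_i$.
That measurement commutes with the final measurement of the test and can be done first.
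Running the strategy as if all outputs were $0$ thus produces random states $\tau_1,\dots,\tau_N$ of dimension $\kappa$, independent of $\varphi$, on which the final measurements act.
With $\alpha_t=\bra{\psi_\varphi}\tau_t\ket{\psi_\varphi}$, Jensen's inequality gives
\[
    \pi_i=\Ex\prod_{t=1}^N(1-fP_i\alpha_t)\ \ge\ \exp\Big(\sum_{t=1}^N\Ex\ln(1-fP_i\alpha_t)\Big).
\]
By concavity, $\ln(1-uv)\ge u\ln(1-v)$ for $u,v\in[0,1]$.
As $\Ex\,\alpha_t=1/\kappa$, the choice $u=f\alpha_t$, $v=P$ yields $\pi_1\ge(1-P)^{fN/\kappa}$.

The same inequality gives $\ln(1-fP_i\alpha_t)\ge f\ln(1-\alpha_t)=-f\sum_{m\ge1}\alpha_t^m/m$.
The moment $\Ex\,\alpha_t^m$ is at most the largest eigenvalue of $\Ex(\ket{\psi_\varphi}\bra{\psi_\varphi})^{\otimes m}$.
Grouping basis vectors by the sum of their indices shows that the non-zero eigenvalues are the probabilities $\Pr[A_1+\dots+A_m=z]$, for independent uniform $A_l\in\{0,\dots,\kappa-1\}$.
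Write $A_l=A_l'+(\kappa/2)B_l$, with $A_l'$ uniform on $\{0,\dots,\kappa/2-1\}$ and $B_l$ an independent fair bit.
The event requires $\sum_lA'_l\equiv z\pmod{\kappa/2}$, which has probability $2/\kappa$.
Given the $A_l'$, it requires one specific value of $\sum_lB_l$, which has probability at most $1/\sqrt m$.
Since $2\sum_mm^{-3/2}<6$, we obtain $\pi_i\ge e^{-6fN/\kappa}$ for every $i$.

\emph{All tests.}
At any point of the protocol, let $v_i$ be the conditional probability that test $i$ has shown a $1$ by the end of its budget, given its own earlier shots, with the supremum taken over all continuations.
Given the transcript, the angles of the tests remain independent, because its probability factorizes.
A shot of test $i$ therefore does not increase $v_i$ in expectation, and it leaves the other values unchanged.
Hence $\prod_iv_i$ is a supermartingale, and it equals one upon success.
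The success probability is at most its initial value, which is at most the stated minimum by the bounds on $\pi_i$.\qed
\end{proof}

Take $M=1$, $\kappa=2^k$ and $P=\eta=\delta=1/S$, and let $S$ grow with $k$ and $f$ fixed.
Theorem~\ref{thm:lower} shows that Equation~\eqref{eq:hit} requires $N\ge(1-o(1))2^kS/f$, on circuits whose number of fragments is polynomial in $S$.
The leading term of Theorem~\ref{thm:acyclic} is thus optimal, including its constant.
The factor $4^k$ and the logarithmic terms are needed as well.

\begin{corollary}\label{cor:tight}
There is a constant $K_0$ such that the following holds for $k\ge1$, $P\le1/2$ and $K\ge K_0(2^k/P)^{13}$.
Consider ideal circuits with $K$ fragments, $k_j\le k$ and $p(G)\ge P$.
The worst-case number of shots per fragment that a black-box protocol needs to succeed with probability $2/3$ is
\[
    \Theta\big(\kappa\,(1/P+\log K)\big),
\]
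where $\kappa=2^k$ for acyclic layouts and $\kappa=4^k$ for arbitrary layouts.
\end{corollary}

\begin{proof}
For the upper bounds, use Theorem~\ref{thm:acyclic} with $S=\lceil2/P\rceil$ and $\delta=1/6$, and Theorem~\ref{thm:general} with $\delta=1/3$.
For the lower bounds, suppose that $N\le\kappa\max\{1/P,\ln K\}/24$.
Apply Theorem~\ref{thm:lower} with $f=1$, $\eta=1/10$ and $M=\lfloor\sqrt K\rfloor$.
As $Nd\le K^{3/13}\ln K$, we have $M(2D+1)\le K$ if $K_0$ is large, and we can pad the circuit with trivial fragments.
If $1/P\ge\ln K$, the first term of the minimum is at most $1-4^{-1/24}<1/10$.
Otherwise, the second term is at most $(1-K^{-1/4})^M<1/10$.\qed
\end{proof}

\subsection{Wire cutting QAOA for MaxCut}\label{sec:qaoa}
To obtain an algorithm, we must find the best string in $L$ without listing $L$.
For MaxCut, this is a standard dynamic program.

\begin{proposition}\label{prop:dp}
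Consider QAOA of depth $r$ on a $(K,s)$-layered graph, cut as in Section~\ref{sec:layered}.
Given lists of size at most $N$, a string maximizing $C$ over $L$ can be found with $O\big(N4^{rs}(|E|+Krs)\big)$ operations.
\end{proposition}

\begin{proof}
Give every cut wire one bit, which stands for the final measured value of its qubit.
Let $z$ assign these bits for the wires of fragment $j$.
Call $y\in L_j$ \emph{compatible} with $z$ if $y$ and $z$ together never give one qubit two different values.
Every qubit of the fragment is measured in it or leaves it through a cut wire, so a compatible pair assigns a bit to every endpoint of $E_j$.
Let $T_j(z)$ be the largest number of edges of $E_j$ cut by a compatible pair, or $-\infty$ if there is none.
This table takes $O(N2^{b_j}(|E_j|+b_j))$ operations.

Consecutive cut wires of a qubit meet in a fragment, and the last one enters the fragment that measures the qubit.
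Compatibility in all fragments therefore forces all bits of a qubit to equal its measured value.
Hence $\max_{x\in L}C(x)$ is the maximum of $\sum_jT_j$ over all assignments to the cut wires.
Only consecutive tables share bits, so we can eliminate the fragments in the order $1,\dots,K$ with $O(2^{b_j})$ operations each, and recover a maximizer by backtracking.
Equation~\eqref{eq:degrees} gives the bound.\qed
\end{proof}

For any other way of cutting a QAOA circuit, the same tables form a network with the shape of the layout.
It is contracted like the network of Pauli cutting, with maxima of sums instead of sums of products, and with two values per wire instead of four.

\subsubsection{Ideal devices}
Combining Theorems~\ref{thm:acyclic} and~\ref{thm:general} with Equations~\eqref{eq:hit} and~\eqref{eq:degrees} gives the following result.

\begin{corollary}\label{cor:qaoa}
Suppose that ideal uncut QAOA of depth $r$ on a $(K,s)$-layered graph gives a cut of value at least $C_0$ with probability $P>0$.
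On an ideal device, recombination returns such a cut with probability at least $1-\delta$ using
\[
    O\Big(\kappa\Big(\frac{\log(2/\delta)}{P}+\log K\Big)\Big)
\]
shots per fragment, where $\kappa=2^s$ for $r=1$ and $\kappa=4^{rs}$ in general.
\end{corollary}

In comparison, the argument behind Equation~\eqref{eq:old} with optimal parallel cuts gives $(2^{s+1}-1)^{r(K-1)}/P$ runs.

Let $\bar C$ be the expected cut value of the ideal uncut circuit.
Since $C$ is an integer between $0$ and $|E|$, the value $C_0=\lfloor\bar C\rfloor$ is reached with probability $P\ge1/(|E|+1)$.
If $rs=O(\log|V|)$, recombination thus reaches $\lfloor\bar C\rfloor$ with polynomially many shots and in polynomial time, for any number of fragments.
The corresponding guarantee of Lowe et al. is polynomial only if the total number of cuts is $O(\log|V|)$.

At depth one, the states needed in Theorem~\ref{thm:informed} have a closed form.
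Let the edge gates be $e^{-\ii\vartheta Z_uZ_v}$, let $A$ be the set of qubits that enter fragment $j$, and put $E'=E_1\cup\dots\cup E_{j-1}$.
The $X$-rotations on other qubits do not affect the reduced state of $A$.
Tracing out these qubits gives, for spin vectors $z,z'\in\{\pm1\}^A$,
\[
    \bra z\bar\rho_j\ket{z'}=\frac1{2^{|A|}}\prod_{\substack{uv\in E'\\u,v\in A}}e^{-\ii\vartheta(z_uz_v-z'_uz'_v)}\ \prod_{v\notin A}\cos\Big(\vartheta\sum_{u\in A:\,uv\in E'}(z_u-z'_u)\Big).
\]
On average, $\big(\sqrt S+\sqrt{2^s\ln(2^sK/\delta)}\big)^2$ shots per fragment therefore match $S$ uncut shots.

Table~\ref{tab:bounds} evaluates the bounds for a chain of single-wire cuts.
The column with three cuts has the largest number of cuts and the largest total budget, $4000$ shots, considered in~\cite{Meulen}.
For fragments of five qubits, as used there, one could of course also enumerate all blocks classically.
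The entries of the table hold for fragments of any width.

\begin{table}[t]
\centering
\caption{Number of ideal uncut shots that $1000$ ideal shots per fragment are guaranteed to be worth, for a chain of $c+1$ fragments with $c$ single-wire cuts.
The first four rows give $\lfloor1000/\gamma^c\rfloor$.
The last two give the largest $S$ allowed by the theorems for $\delta=0.01$, where $1000$ is the mean number of shots in the last row.
The entries are values of formulas, not simulation results.}
\label{tab:bounds}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Method} & $c=1$ & $c=2$ & $c=3$ & $c=10$ & $c=100$\\
\hline
Random Clifford, $\gamma=5$~\cite{Lowe} & 200 & 40 & 8 & 0 & 0\\
Pauli, $\gamma=4$~\cite{Lowe,Peng} & 250 & 62 & 15 & 0 & 0\\
Optimal decomposition, $\gamma=3$~\cite{Brenner,Herzog} & 333 & 111 & 37 & 0 & 0\\
Random inputs without recombination, $\gamma=2$ & 500 & 250 & 125 & 0 & 0\\
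\hline
Recombination, Theorem~\ref{thm:acyclic} & 402 & 398 & 396 & 388 & 373\\
Recombination, Theorem~\ref{thm:informed} with $\Gamma_j=\bar\rho_j$ & 793 & 786 & 782 & 767 & 738\\
\hline
\end{tabular}
\end{table}

\subsubsection{Noisy devices}
The theorems already include the noise.
Corollary~\ref{cor:qaoa} therefore remains true if the budget of fragment $j$ is multiplied by $1/f_j$, and the comparison is still with the \emph{ideal} uncut circuit.
For instance, with three cuts and $f_j=0.8$, the entry $396$ of Table~\ref{tab:bounds} becomes $308$.

Barron et al. use an inequality like Equation~\eqref{eq:noise} for uncut circuits~\cite{Barron}.
Their overhead corresponds to the inverse fault-free probability of the whole circuit, which grows exponentially with $K$.
The next result shows that an exponential loss does occur for uncut QAOA, already with readout errors alone.

\begin{proposition}\label{prop:noise}
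Fix a depth $r$, a maximum degree $\Delta$, and constants $\alpha>0$ and $0<q<1/2$.
Consider QAOA on a $(K,s)$-layered graph with $\bar C\ge(1/2+\alpha)|E|$, where every fragment measures at most $n_0$ qubits.
Let every measured bit be flipped independently with probability $q$.
To observe a cut of value at least $\lfloor\bar C\rfloor$ with probability $2/3$, the uncut circuit needs $e^{\Omega(|E|)}$ shots.
Recombination finds such a cut with $O\big(4^{rs}(1-q)^{-n_0}|E|\big)$ shots per fragment.
\end{proposition}

\begin{proof}
The second claim follows from Theorem~\ref{thm:general} with $P=1/(|E|+1)$ and $f_j=(1-q)^{n_0}$, as $K\le|E|$.

For the first claim, note that the flips multiply every correlation $\langle Z_uZ_v\rangle$ by $(1-2q)^2$.
The noisy cut value thus has mean at most $\bar C-4q(1-q)\alpha|E|$.
It is a sum of $|E|$ edge indicators.
Edges with pairwise disjoint neighborhoods of radius $r$ have disjoint light cones, and the initial state is a product state, so their indicators are mutually independent.
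Greedy coloring partitions $E$ into $\chi$ such classes, where $\chi$ depends only on $\Delta$ and $r$.
A sum of $|E|$ indicators with such a partition exceeds its mean by $t>0$ or more with probability at most $\exp(-2t^2/(\chi|E|))$~\cite[Theorem~2.1]{Janson}.
Taking $t=4q(1-q)\alpha|E|-1$ and a union bound over the shots proves the claim.\qed
\end{proof}

For fragments of bounded size, noisy QAOA with wire cutting and recombination thus needs exponentially fewer shots than noisy uncut QAOA that reports its best string.
The gain comes from recombination: a fault spoils one block, while the blocks of the other fragments remain usable.

\section{Conclusion}\label{sec:conclusion}
We studied how many shots a cut circuit needs to find solutions as good as those of the uncut circuit.
The exponential growth with the total number of cuts, which limits the methods benchmarked in~\cite{Meulen}, is not inherent to this task.
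For black-box protocols with many fragments, the optimal number of shots per fragment is $\Theta(2^k(1/P+\log K))$ for acyclic layouts and $\Theta(4^k(1/P+\log K))$ in general.
Random inputs followed by recombination attain both bounds.
For QAOA of depth one on layered graphs, the overhead tends to one as the budget grows, and stochastic noise is paid for per fragment.

These results have limits.
Recombination does not reconstruct the output distribution, and it does not identify which strings of $L$ are the samples of the uncut circuit.
We treat the QAOA angles as given and do not bound the cost of training them.
The classical step is efficient for layered graphs with small $rs$, but can take exponential time for general layouts.
This is to be expected, since for very small fragments the set $L$ can contain every string and the step becomes MaxCut itself.
Finally, the lower bounds use specially constructed black-box circuits, and Theorem~\ref{thm:informed} shows that knowledge of the circuit can circumvent them.

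An open question is whether such knowledge can also remove the factor $4^k$ for layouts with cycles, which would benefit deeper QAOA circuits.
The constant $64$ in Theorem~\ref{thm:general} has not been optimized.
As the method needs only ordinary runs of the fragments, testing it on current hardware is a natural next step.

\begin{thebibliography}{99}

\bibitem{Barron}
Barron, S.V., Egger, D.J., Pelofske, E., B\"artschi, A., Eidenbenz, S., Lehmkuehler, M., Woerner, S.: Provable bounds for noise-free expectation values computed from noisy samples. Nature Computational Science \textbf{4}, 865--875 (2024)

\bibitem{Bell}
Bell, T.: The Park--Pham theorem with optimal convergence rate. arXiv:2210.03691 (2022)

\bibitem{Brenner}
Brenner, L., Piveteau, C., Sutter, D.: Optimal wire cutting with classical communication. arXiv:2302.03366 (2023)

\bibitem{EgervarySzasz}
Egerv\'ary, E., Sz\'asz, O.: Einige Extremalprobleme im Bereiche der trigonometrischen Polynome. Mathematische Zeitschrift \textbf{27}, 641--652 (1928)

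\bibitem{Farhi}
Farhi, E., Goldstone, J., Gutmann, S.: A quantum approximate optimization algorithm. arXiv:1411.4028 (2014)

\bibitem{FKNP}
Frankston, K., Kahn, J., Narayanan, B., Park, J.: Thresholds versus fractional expectation-thresholds. Annals of Mathematics \textbf{194}, 475--495 (2021)

\bibitem{HaradaOptimal}
Harada, H., Wada, K., Yamamoto, N.: Doubly optimal parallel wire cutting without ancilla qubits. PRX Quantum \textbf{5}, 040308 (2024)

\bibitem{HaradaTree}
Harada, H., Wada, K., Yamamoto, N., Endo, S.: Learning enables exponential-to-polynomial sampling overhead scaling in quantum divide-and-conquer for tree-structured circuits. arXiv:2512.19623 (2025)

\bibitem{HarrowLowe}
Harrow, A.W., Lowe, A.: Optimal quantum circuit cuts with application to clustered Hamiltonian simulation. PRX Quantum \textbf{6}, 010316 (2025)

\bibitem{Herzog}
Herzog, L.S., Wagner, F., Ufrecht, C., Palackal, L., Plinge, A., Mutschler, C., Scherer, D.D.: Improving quantum and classical decomposition methods for vehicle routing. arXiv:2404.05551 (2024)

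\bibitem{Janson}
Janson, S.: Large deviations for sums of partly dependent random variables. Random Structures \& Algorithms \textbf{24}, 234--248 (2004)

\bibitem{Li}
Li, J., Alam, M., Ghosh, S.: Large-scale quantum approximate optimization via divide-and-conquer. IEEE Transactions on Computer-Aided Design of Integrated Circuits and Systems (2022)

\bibitem{Lowe}
Lowe, A., Medvidovi\'c, M., Hayes, A., O'Riordan, L.J., Bromley, T.R., Arrazola, J.M., Killoran, N.: Fast quantum circuit cutting with randomized measurements. Quantum \textbf{7}, 934 (2023)

\bibitem{Meulen}
Meulen, R.M.J., Neumann, N.M.P., Verbree, J.: Evaluating quantum wire cutting for QAOA: Performance benchmarks in ideal and noisy environments. arXiv:2602.03482 (2026)

\bibitem{ParkVondrak}
Park, B., Vondr\'ak, J.: A simple proof of the nonuniform Kahn--Kalai conjecture. SIAM Journal on Discrete Mathematics \textbf{38} (2024)

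\bibitem{ParkPham}
Park, J., Pham, H.T.: A proof of the Kahn--Kalai conjecture. Journal of the American Mathematical Society \textbf{37}, 235--243 (2024)

\bibitem{Peng}
Peng, T., Harrow, A.W., Ozols, M., Wu, X.: Simulating large quantum circuits on a small quantum computer. Physical Review Letters \textbf{125}, 150504 (2020)

\bibitem{Perlin}
Perlin, M.A., Saleem, Z.H., Suchara, M., Osborn, J.C.: Quantum circuit cutting with maximum-likelihood tomography. npj Quantum Information \textbf{7}, 64 (2021)

\bibitem{PopovTeixeira}
Popov, S., Teixeira, A.: Soft local times and decoupling of random interlacements. Journal of the European Mathematical Society \textbf{17}, 2545--2593 (2015)

\bibitem{Preskill}
Preskill, J.: Quantum computing in the NISQ era and beyond. Quantum \textbf{2}, 79 (2018)

\bibitem{Sang}
Sang, S., Hour, L., Kim, D., Han, Y.: Adaptive qubit freezing enables robust graph partitioning for divide-and-conquer QAOA. arXiv:2607.08138 (2026)

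\bibitem{Tang}
Tang, W., Tomesh, T., Suchara, M., Larson, J., Martonosi, M.: CutQC: Using small quantum computers for large quantum circuit evaluations. In: Proceedings of ASPLOS 2021, pp. 473--486 (2021)

\bibitem{Tropp}
Tropp, J.A.: User-friendly tail bounds for sums of random matrices. Foundations of Computational Mathematics \textbf{12}, 389--434 (2012)

\bibitem{Wagner}
Wagner, F., Ufrecht, C., Braun, M., Scherer, D.D.: Optimized circuit cutting for QAOA sampling tasks. arXiv:2507.06649 (2025)

\end{thebibliography}

\end{document}
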